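\documentclass[showpacs,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{#1\hspace{-1.7truemm}/}

\begin{document}

\title{\large Next-to-leading-order contributions of $\phi(1020,1680)\to K\bar K$ for the three-body decays $B\to K\bar K h$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the contributions of $\phi(1020)$ and $\phi(1680)$ to the kaon pair in $B^{+,0}\to K\bar K h$, $h=(\pi,K)$, at
next-to-leading order in $\alpha_s$ and at leading power in QCD factorization. The excited state is given its own distribution
amplitude, for which finite energy sum rules yield $a_2=0.0\pm0.2$. With the form factor coefficients of the earlier
leading-order study, the ratio of the $\phi(1680)$ and $\phi(1020)$ branching fractions is $(10.0\pm1.9\pm1.2)\%$ for $h=K$ and
$(8.8\pm0.7\pm1.1)\%$ for $h=\pi$, in place of $6\%$-$8\%$. Part of the change comes from a kinematic factor that was counted
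twice. The relative phase of the two resonances is also obtained, and it narrows the interference factor at the $\phi(1680)$
peak from $0.4$-$1.8$ to $1.0$-$1.3$. From the measured $e^+e^-$ and $\tau$ spectra and the OZI rule, we find that the coherent
$s\bar s$ contribution between $1.18$ and $1.66$ GeV is at least $9\%$ of that from $\phi(1020)$.
\end{abstract}

\maketitle

\section{INTRODUCTION}\label{sec-int}

The Dalitz plots of charmless three-body $B$ decays carry information on both weak phases and hadronic resonances. To separate
the two, one needs the strength and the phase with which each resonance is produced. When a meson pair of low invariant mass
recoils against a fast bachelor meson, these quantities can be calculated with two-meson distribution
amplitudes~\cite{Polyakov,ChenLi,KMV}.

The $P$-wave $s\bar s$ part of the kaon pair in $B\to K\bar K h$ is dominated by $\phi(1020)$ and $\phi(1680)$, which we also
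denote by $\phi$ and $\phi'$. Fan and Wang~\cite{FW} studied these contributions at leading order in the perturbative QCD (PQCD)
approach and predicted
\begin{equation}
R_h\equiv\frac{{\cal B}(B\to\phi(1680)h\to K^+K^-h)}{{\cal B}(B\to\phi(1020)h\to K^+K^-h)}=6\%\text{-}8\%.
\end{equation}
To our knowledge this is still the only dedicated prediction. It assigns the distribution amplitude of the ground state to the
excited state, and it leaves their relative phase open. One set of Gegenbauer moments for a whole partial wave is also the usual
choice in global PQCD fits~\cite{Global}. Recent quasi-two-body studies of kaon pairs can be found in
Refs.~\cite{Jia,Zou}.

The coupling of $\phi(1680)$ to $K\bar K$ is known only from fits to the kaon form factors~\cite{BKK,BDS,BaBarKSKL}. These fits
disagree, and in Ref.~\cite{BDS} the coupling is strongly correlated with that of $\omega(1650)$. The dominant $K\bar K^*(892)$
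channel has been measured in $e^+e^-$ annihilation~\cite{BaBarKKst} and searched for in $B$ decays~\cite{BaBarB}. A result that
does not depend on splitting the form factor into resonances is therefore desirable.

In this work we use QCD factorization (QCDF), whose next-to-leading-order (NLO) kernels are known~\cite{BBNS,BN}. Kaon form
factors containing $\phi(1680)$ have entered the factorization analyses~\cite{Furman,ChengChua} of $B\to KKK$, with effective
coefficients common to all the $s\bar s$ resonances. Two-meson distribution amplitudes have been combined with higher-order
kernels for heavy-to-heavy decays in Ref.~\cite{HVV}. The main new element here is the dependence of the charmless amplitude on
the resonance, which we calculate by constraining the distribution amplitude of $\phi(1680)$ in two ways. The first applies
finite energy sum rules~\cite{FESR} to the operator product expansion (OPE) of Refs.~\cite{BB96,BBKT}. Sum rules for the moments
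of the excited $\rho$ were studied in Ref.~\cite{BM}. The second is a positivity bound, which needs no duality assumption. As in
Ref.~\cite{FW}, we consider the $s\bar s$ component of the kaon pair with ideal mixing. We do not treat the $B_s^0$ modes or the
$CP$ asymmetries.

The factorization formula, the sum rules and a flavor relation for the form factors are given in Sec.~\ref{sec-fra}.
Section~\ref{sec-res} contains the numerical results and their limitations, and Sec.~\ref{sec-con} is a summary. The decay
amplitudes and the correlation functions are worked out in two Appendices.

\section{FRAMEWORK}\label{sec-fra}

Let $p=p_1+p_2$ be the momentum of the kaon pair, and let
\begin{equation}
s=p^2,\qquad \beta=\sqrt{1-4m_K^2/s},\qquad \lambda_h(s)=(m_B^2-m_h^2-s)^2-4sm_h^2 .
\end{equation}
In the rest frame of the pair, the kaon and the bachelor have the momenta $q=\beta\sqrt s/2$ and
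$q_h=\lambda_h^{1/2}/(2\sqrt s)$, at a relative angle $\theta$. For a light-like vector $z$ and even $n$, we denote by $O_n(z)$
the gauge invariant twist-2 $\bar ss$ operator with the vertex
\begin{equation}
\sla z\,(x_1+x_2)^n\,C_n^{3/2}\Big(\frac{x_1-x_2}{x_1+x_2}\Big),\qquad x_i=z\cdot l_i ,
\end{equation}
where $l_{1,2}$ are the outgoing quark and antiquark momenta. Its $P$-wave matrix element defines the form factors $F_n$,
\begin{equation}
\langle K^+(p_1)K^-(p_2)|O_n(z)|0\rangle_{P}=-N_n\,(z\cdot p)^n\,z\cdot(p_1-p_2)\,F_n(s),\qquad
N_n=\frac{3(n+1)(n+2)}{2(2n+3)} .
\end{equation}
They contain all the rescattering within the $s\bar s$ system and are the same for $K^0\bar K^0$ by isospin. The function
$F_0\equiv F_K$ is the strange vector form factor, with $F_K(0)=1$. Since pole residues factorize, a resonance $V$ with the
Gegenbauer moments $a_n^V$ contributes
\begin{equation}
F_n(s)\supset a_n^V\,c_V\,{\rm BW}_V(s),\qquad {\rm BW}_V(s)=\frac{m_V^2}{m_V^2-s-im_V\Gamma_V},\qquad a_0^V=1 .
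\label{eq-pole}
\end{equation}

At leading power in $1/m_b$, the QCDF amplitude is~\cite{BN,KMV}
\begin{equation}
{\cal M}=\frac{G_F}{\sqrt2}\,V_h\;4qq_h\cos\theta\;F_+^{Bh}(s)\sum_n t^h_nF_n(s).
\end{equation}
Here $V_h$ is the CKM factor, including $1/\sqrt2$ for $\pi^0$, and $F_+^{Bh}$ is the $B\to h$ form factor. The coefficients
$t_n^h$ are given in Appendix~\ref{app-amp}. Those with $n\ge2$ begin at order $\alpha_s$. Integration over $\cos\theta$ gives
\begin{equation}
\frac{d{\cal B}}{ds}=\tau_B\frac{G_F^2|V_h|^2}{32\pi m_B^3}\,\lambda_h^{3/2}(s)\,[F_+^{Bh}(s)]^2\;
\frac{\beta^3}{48\pi^2}\Big|\sum_n t^h_nF_n(s)\Big|^2 .
\label{eq-rate}
\end{equation}
This is the two-body rate with $f_V^2$ replaced by $ds\,\beta^3|F_K|^2/(48\pi^2)$. The interference between the two identical
kaons in $B^+\to K^+K^-K^+$ is neglected.

Equation~(\ref{eq-rate}) reveals a correction to Ref.~\cite{FW}. The amplitude ${\cal A}$ of that work is built from the vector
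meson projector with $f_V\to F_K(s)$. It is thus a two-body amplitude, whose width is
$\lambda_h^{1/2}|{\cal A}|^2/(16\pi m_B^3)$. With $\zeta=s/m_B^2$, the replacement above gives
\begin{equation}
\frac{d{\cal B}}{d\zeta}=\tau_B\frac{q^3q_h}{48\pi^3m_B\,s}|{\cal A}|^2
=\frac{m_B^4}{\lambda_h(s)}\times\tau_B\frac{q^3q_h^3}{12\pi^3m_B^5}|{\cal A}|^2 .
\label{eq-fix}
\end{equation}
The formula used in Ref.~\cite{FW} lacks the first factor on the right. The $P$-wave factor
$\lambda_h^{1/2}/m_B^2\simeq1-\zeta$ is already present in ${\cal A}$, and was counted a second time in the phase space. For
$h=K$ one has $\lambda_h/m_B^4=0.909$ at the $\phi$ pole and $0.789$ at the $\phi'$ pole, so it does not cancel in $R_h$.

We now keep $n=0,2$ and write $a_2=a_2^\phi$ and $a_2'=a_2^{\phi'}$. In the narrow width limit, the integral of
$\beta^3|c_V{\rm BW}_V|^2/(48\pi^2)$ is the pole strength
\begin{equation}
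w_V=\frac{\beta^3(m_V^2)\,c_V^2m_V^3}{48\pi\Gamma_V}=f_V^2\,{\cal B}(V\to K^+K^-),\qquad
f_V^2=\frac{27m_V\Gamma(V\to e^+e^-)}{4\pi\alpha^2}.
\label{eq-w}
\end{equation}
Inserting Eq.~(\ref{eq-pole}) into Eq.~(\ref{eq-rate}), we obtain the NLO ratio
\begin{equation}
R_h=\frac{w_{\phi'}}{w_\phi}\,W_h(m_{\phi'}^2)\,|1+\delta_h|^2,\qquad
\delta_h=\kappa_h\,(a_2'-a_2),\qquad \kappa_h=\frac{t_2^h}{t_0^h+t_2^ha_2},
\label{eq-R}
\end{equation}
where
\begin{equation}
W_h(s)=\left[\frac{\lambda_h(s)}{\lambda_h(m_\phi^2)}\right]^{3/2}\left[\frac{F_+^{Bh}(s)}{F_+^{Bh}(m_\phi^2)}\right]^2 .
\end{equation}
The CKM factor and the normalization of $F_+^{Bh}$ have dropped out. The phase of $1+\delta_h$ is the relative production phase
of the two resonances, measured from its value in $F_K$.

To find $a_2'$ we use the correlation function of $O_n$ with $\bar s\sla zs$. Only vector states contribute, with the spectral
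density $\rho_n(s)=\sum_Vf_V^2a_n^V\delta(s-m_V^2)$. The OPE, recalled in Appendix~\ref{app-cor}, reads
\begin{equation}
\int ds\,\rho_n(s)\,e^{-s/M^2}=A_nM^2+B_n+\frac{E_n}{M^2}+\dots,
\end{equation}
with
\begin{align}
A_0&=\frac{1+\alpha_s/\pi}{4\pi^2},& B_0&=-\frac{3m_s^2}{2\pi^2},&
E_0&=\frac1{12}\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle+2m_s\langle\bar ss\rangle,\nonumber\\
A_2&=\frac{7\alpha_s}{72\pi^3},& B_2&=-\frac{7m_s^2}{12\pi^2},& E_2&=\frac73E_0 .
\label{eq-ope}
\end{align}
We assume quark-hadron duality, $\rho_n=A_n$, above a threshold $s_0$ lying beyond $\phi(1680)$. The terms of order $M^0$ and
$M^{-2}$ then give
\begin{align}
f_\phi^2\,a_n^\phi+f_{\phi'}^2\,a_n^{\phi'}&=A_ns_0+B_n,\label{eq-sr0}\\
m_\phi^2f_\phi^2\,a_n^\phi+m_{\phi'}^2f_{\phi'}^2\,a_n^{\phi'}&=\tfrac12A_ns_0^2-E_n.\label{eq-sr1}
\end{align}
The case $n=0$ fixes and tests $s_0$. For $n=2$ the right-hand sides have no term of order $\alpha_s^0s_0$ or
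$\alpha_s^0s_0^2$. The two resonances therefore cannot both have a sizable moment of the same sign.

A constraint free of the duality assumption follows from the divergence of the spin-3 operator,
\begin{equation}
{\cal K}(z)=\tfrac16\,{\cal D}\,O_2(z),\qquad
{\cal D}=3\,p\cdot\partial_z-\tfrac12(z\cdot p)\,\partial_z^2 .
\end{equation}
The operator ${\cal D}$ is well defined on $z^2=0$, because it maps $z^2(z\cdot b)$ to $3z^2(p\cdot b)$. For a polarization
vector $e$ one has ${\cal D}[(z\cdot p)^2(z\cdot e)]=5s\,(z\cdot p)(z\cdot e)$, and $N_2/6=3/7$. A vector meson thus contributes
$(15/7)^2m_V^4f_V^2|a_2^V|^2$ to the spectral density of $\langle{\cal K}^\dagger{\cal K}\rangle/(z\cdot p)^4$. Every other state
contributes a non-negative amount. By the equations of motion ${\cal K}$ is a quark-gluon operator~\cite{BB99}, and we calculate
its correlation function in Appendix~\ref{app-cor}. The result is
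\begin{equation}
\Big(\frac{15}{7}\Big)^2m_{\phi'}^4f_{\phi'}^2\,|a_2'|^2\,e^{-m_{\phi'}^2/M^2}\le
\frac{25\,\alpha_s}{14\pi^3}M^6-\frac{95}{18}\Big\langle\frac{\alpha_s}{\pi}G^2\Big\rangle M^2 ,
\label{eq-bound}
\end{equation}
up to radiative corrections, terms proportional to $m_s$, and condensates of dimension six or more.

Finally, $F_K$ itself can be bounded by data. Let $F^u$ and $F^d$ be the $K^+K^-$ form factors of $\bar u\gamma_\mu u$ and
$\bar d\gamma_\mu d$. The electromagnetic form factor and the one measured in $\tau^-\to K^-K^0\nu_\tau$ are~\cite{BKK,BDS}
\begin{equation}
F_{K^+}=\tfrac23F^u-\tfrac13F^d+\tfrac13F_K,\qquad F_\tau=F^u-F^d,
\end{equation}
the latter up to a sign. Hence $F_K=3F_{K^+}-2F_\tau-F^d$. For any mass interval we define
$\|F\|^2=\int ds\,\beta^3|F|^2$, and the triangle inequality gives
\begin{equation}
\|F_K\|\ge3\|F_{K^+}\|-2\|F_\tau\|-\|F^d\| .
\label{eq-tri}
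\end{equation}
The first two norms on the right are measured. The charged kaon has no valence $d$ quark, so $F^d$ is forbidden by the OZI rule.
It also vanishes in the $SU(3)$ limit, where $C$ parity and the $u\leftrightarrow s$ symmetry exclude it.

\section{RESULTS}\label{sec-res}

The inputs are listed in Table~\ref{tab-in}. We take $c_V$, $m_V$ and $\Gamma_V$ from Ref.~\cite{FW}, so that the two
calculations can be compared directly. The constant $f_{\phi'}^2$ follows from Eq.~(\ref{eq-w}) and the sum $0.51$ keV of the
products $\Gamma_{ee}{\cal B}$ for the $K\bar K^*$ and $\phi\eta$ channels~\cite{BaBarKKst}, to which we assign a $30\%$ error.
The form factors of Ref.~\cite{BZ} give $F_+^{Bh}(m_{\phi'}^2)/F_+^{Bh}(m_\phi^2)=1.105$ for $K$ and $1.112$ for $\pi$. Their
rise almost cancels the loss of phase space, and we have $W_K(m_{\phi'}^2)=0.99$ and $W_\pi(m_{\phi'}^2)=1.005$.

\begin{table}[thb]
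\caption{Inputs, in powers of GeV~\cite{PDG,FW,BDS,BaBarKKst,BBL}. The scale dependent quantities refer to $2$ GeV. The
condensates have conventional values.}
\label{tab-in}
\begin{tabular}{l}\hline\hline
$m_\phi=1.0195\quad\Gamma_\phi=0.00425\quad c_\phi=1.038\quad f_\phi^2=0.052\quad a_2=0.13\pm0.06$\\
$m_{\phi'}=1.680\quad\Gamma_{\phi'}=0.150\quad c_{\phi'}=-0.150\pm0.009\quad f_{\phi'}^2=0.035\pm0.010$\\
$m_B=5.279\quad m_K=0.4937\quad m_\pi=0.140\quad\alpha_s=0.30\quad m_s=0.093$\\
$\langle\frac{\alpha_s}{\pi}G^2\rangle=0.012\pm0.006\quad m_s\langle\bar ss\rangle=-0.0017\pm0.0004$\\
\hline\hline
\end{tabular}
\end{table}

For $n=0$, the hadronic sides of Eqs.~(\ref{eq-sr0}) and (\ref{eq-sr1}) are $0.087$ GeV$^2$ and $0.153$ GeV$^4$. With
$s_0=3.3$ GeV$^2$ the OPE sides are $0.090$ GeV$^2$ and $0.153$ GeV$^4$, so one threshold satisfies both sum rules within $4\%$.
For $n=2$ the OPE sides are $0.0026$ GeV$^2$ and $0.0107$ GeV$^4$, which lead to
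\begin{equation}
a_2'=\begin{cases}
-0.12\pm0.10&\text{from Eq.~(\ref{eq-sr0})},\\
+0.04\pm0.04&\text{from Eq.~(\ref{eq-sr1})},\\
+0.13\pm0.05&\text{from both, eliminating }a_2 .
\end{cases}
\end{equation}
The spread exceeds the parametric errors. We take it as our estimate of duality violation and higher orders, and adopt
\begin{equation}
a_2'(2\ {\rm GeV})=0.0\pm0.2 .
\label{eq-a2}
\end{equation}

The coefficients of Appendix~\ref{app-amp} give $\kappa_K=-0.42+0.06i$ and $\kappa_\pi=0.13$. The kaon modes are thus quite
sensitive to the shape of the excited state, mainly through the chromomagnetic operator and the charm loop. We allow errors of
$30\%$ for $\kappa_K$ and $100\%$ for $\kappa_\pi$, where there are strong cancellations. For the omitted moments with $n\ge4$,
we allow their sum to differ by $0.15$ between the two states in the kernels that do not depend on $n$. This changes $\delta_K$
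by $0.04$ and $\delta_\pi$ by $0.02$. Altogether,
\begin{equation}
\delta_K=(0.055\pm0.10)-0.01i,\qquad \delta_\pi=-0.02\pm0.04 .
\end{equation}
Equation~(\ref{eq-w}) gives $w_\phi=0.0275$ GeV$^2$ and $w_{\phi'}=0.00250$ GeV$^2$, and Eq.~(\ref{eq-R}) then yields the
results in Table~\ref{tab-res}. The absolute branching fractions are normalized to the measured values
${\cal B}(B^{+}\to\phi K^{+})=8.8^{+0.7}_{-0.6}\times10^{-6}$, ${\cal B}(B^0\to\phi K^0)=(7.3\pm0.7)\times10^{-6}$ and
${\cal B}(\phi\to K^+K^-)=0.492$~\cite{PDG}. Those for $\phi'\to K^0\bar K^0$ are smaller by only $1\%$. We quote no absolute
rates for the pion modes, which are sensitive to $\omega$-$\phi$ mixing.

\begin{table}[thb]
\caption{NLO predictions compared with Ref.~\cite{FW}. Our errors come from $\delta_h$, from $c_{\phi'}$, and from the measured
normalization, in this order. The middle column applies the factor in Eq.~(\ref{eq-fix}) at the pole masses.}
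\label{tab-res}
\begin{tabular}{lccc}\hline\hline
Quantity&\quad Ref.~\cite{FW}\quad&\quad Ref.~\cite{FW} corrected\quad&This work\\\hline
$R_K$ (\%)&$6.2$-$6.6$&$7.2$-$7.6$&$10.0\pm1.9\pm1.2$\\
$R_\pi$ (\%)&$7.9$-$8.4$&$9.1$-$9.6$&$8.8\pm0.7\pm1.1$\\
${\cal B}(B^+\to\phi'K^+\to K^+K^-K^+)$ $(10^{-7})$&$2.5\pm0.6$&$3.2\pm0.8$&$4.3\pm0.8\pm0.5\pm0.3$\\
${\cal B}(B^0\to\phi'K^0\to K^+K^-K^0)$ $(10^{-7})$&$2.4\pm0.6$&$3.0\pm0.8$&$3.6\pm0.7\pm0.4\pm0.3$\\
\hline\hline
\end{tabular}
\end{table}

The relative phase is now determined. At $s=m_{\phi'}^2$ the tail of $\phi(1020)$ in $F_K$ is real, the $\phi(1680)$ term is
imaginary, and the ratio of their moduli is $r=0.36$. With constant widths, the tail multiplies the $\phi(1680)$ rate by
$|1-ir/(1+\delta_K)|^2$. For any complex $\delta_K$ with $|\delta_K|\le0.15$, this factor lies between $1.0$ and $1.3$. The range
left open in Ref.~\cite{FW} was $0.4$-$1.8$. Below the peak the two terms have the same sign and interfere constructively.

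This sign does not rely on duality. At $M^2=4$ GeV$^2$, with $\alpha_s(3\ {\rm GeV})=0.25$, Eq.~(\ref{eq-bound}) reads
$0.63|a_2'|^2\le0.92-0.25$. After evolution it gives $|a_2'(2\ {\rm GeV})|\le1.2$. The bound is much weaker than
Eq.~(\ref{eq-a2}), but it implies $|\delta_K|<0.6$. The second moment can therefore neither cancel the $\phi(1680)$ amplitude nor
reverse it.

The values in Table~\ref{tab-res} scale as $c_{\phi'}^2/\Gamma_{\phi'}$. For an arbitrary input,
\begin{equation}
R_K=(0.27\pm0.05)\%\times\frac{\Gamma(\phi'\to e^+e^-)\,{\cal B}(\phi'\to K^+K^-)}{1\ {\rm eV}} .
\end{equation}
Table~\ref{tab-in} corresponds to $37$ eV. The fit to $K_SK_L$ in Ref.~\cite{BaBarKSKL} gave about $14$ eV, with an error of
nearly one half, and would mean $R_K\approx4\%$. This ambiguity affects any prediction for the isolated resonance.

We therefore turn to the coherent contribution, for which Eq.~(\ref{eq-tri}) needs no resonance fit. We obtain $\|F_{K^+}\|^2$
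from $\sigma=\pi\alpha^2\beta^3|F_{K^+}|^2/(3s)$ by averaging $s^{3/2}\sigma$ over the points of the 2011 SND scan~\cite{SND} in
each interval. The cross section is divided by $1.05$ to remove vacuum polarization and final state radiation. We obtain
$\|F_\tau\|^2$ from the spectral function $V=\beta^3|F_\tau|^2/(48\pi)$ tabulated by BaBar~\cite{BaBarTau}. The results are shown
in Table~\ref{tab-data}. The limit should be nearly saturated below $1.5$ GeV, where the isoscalar and isovector form factors are
found to be almost in phase~\cite{BDS}. In every interval it lies above the incoherent sum of the two poles and below their
coherent sum, in agreement with constructive interference in $F_K$.

\begin{table}[thb]
\caption{Squared norms in GeV$^2$. The limit on $\|F_K\|^2$ is Eq.~(\ref{eq-tri}) with $F^d=0$. The last two columns are the
two-pole form with the inputs of Table~\ref{tab-in}, integrated by the three-point Simpson rule.}
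\label{tab-data}
\begin{tabular}{cccccc}\hline\hline
$\sqrt s$ (GeV)&\quad$\|F_{K^+}\|^2$\quad&\quad$\|F_\tau\|^2$\quad&\quad$\|F_K\|^2\ge$\quad&\quad incoherent\quad&coherent\\\hline
$1.18$-$1.30$&$0.138(3)$&$0.065(2)$&$0.37(2)$&$0.33$&$0.42$\\
$1.30$-$1.42$&$0.140(3)$&$0.086(3)$&$0.29(2)$&$0.21$&$0.33$\\
$1.42$-$1.54$&$0.135(3)$&$0.082(3)$&$0.28(2)$&$0.19$&$0.35$\\
$1.54$-$1.66$&$0.138(3)$&$0.045(3)$&$0.48(3)$&$0.37$&$0.57$\\
\hline\hline
\end{tabular}
\end{table}

Over the four intervals, $\|F_K\|^2\ge1.41\pm0.06$ GeV$^2$ and $W_K\simeq0.99$. Dividing by $48\pi^2w_\phi=13.0$ GeV$^2$ gives
$(10.7\pm0.5)\%$ of the $\phi(1020)$ rate. At NLO, Eq.~(\ref{eq-rate}) replaces $F_K$ by $F_K+\kappa_K(F_2-a_2F_K)$. The added
term has no $\phi(1020)$ pole, and we approximate it by its $\phi(1680)$ pole $\delta_Kc_{\phi'}{\rm BW}_{\phi'}$, whose norm is
$0.61|\delta_K|$ GeV. A second use of the triangle inequality, with $|\delta_K|\le0.15$, gives
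\begin{equation}
\frac{{\cal B}\big(B\to[K^+K^-]_{s\bar s,\,P\text{-wave}}\,K;\ 1.18<\sqrt s<1.66\ {\rm GeV}\big)}
{{\cal B}(B\to\phi(1020)K\to K^+K^-K)}\ge9\% .
\label{eq-low}
\end{equation}
The two-pole form gives $(13\pm1)\%$ with the phase found here, whereas a free phase allows anything from $3\%$ to $13\%$. If
$\|F^d\|=\varepsilon\|F_K\|$, the limit on $\|F_K\|^2$ is divided by $(1+\varepsilon)^2$. The $\rho$- and $\omega$-type
contributions have to be added coherently before comparing with a measured $P$ wave.

The main limitation of these results is that power corrections, in particular weak annihilation, are not included in our errors.
The measured $B^0\to\phi K^0$ rate requires an effective coefficient of modulus $0.041$, while the leading-power value is
$|t_0^K+t_2^Ka_2|=0.028$. If the missing part is the same for both resonances, it only reduces $|\delta_K|$. If it were entirely
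absent for $\phi(1680)$, $R_K$ would fall to about $5\%$. The PQCD amplitudes contain annihilation, which may account for some of
the remaining difference in Table~\ref{tab-res}.

The $K\bar K^*$ channel can test this point. With $\Gamma_{ee}{\cal B}=369$ eV~\cite{BaBarKKst}, Eqs.~(\ref{eq-w}) and
(\ref{eq-R}) give ${\cal B}(B^+\to\phi'K^+\to K\bar K^*K^+)=(4.6\pm1.1)\times10^{-6}$. This is above the limit
$3.4\times10^{-6}$ of Ref.~\cite{BaBarB}. The search assumed a width of $150$ MeV and masses below $1.8$ GeV, while the $e^+e^-$
fit found a width about twice as large. A measurement with a common line shape would show whether the difference is real.

\section{Summary}\label{sec-con}

We have calculated the relative strength and phase of $\phi(1680)$ and $\phi(1020)$ in $B^{+,0}\to K\bar K h$ at NLO and leading
power in QCDF. Finite energy sum rules give $a_2=0.0\pm0.2$ for the excited state, and a positivity bound limits this moment
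without duality. For the inputs of the earlier PQCD study, we found $R_K=(10.0\pm1.9\pm1.2)\%$ and
$R_\pi=(8.8\pm0.7\pm1.1)\%$. The earlier ratios rise by $15\%$ once a doubly counted kinematic factor is removed.

The two resonances interfere constructively below the $\phi(1680)$ peak, and the interference factor at the peak is
$1.0$-$1.3$. With the OZI rule, the $e^+e^-$ and $\tau$ data place the coherent $s\bar s$ contribution between $1.18$ and $1.66$
GeV at $9\%$ or more of the $\phi(1020)$ rate. The largest remaining uncertainties are the $\phi(1680)K\bar K$ coupling and the
dependence of the power corrections on the resonance.

\appendix
\section{DECAY AMPLITUDES}\label{app-amp}

We use the twist-2 NLO kernels of Refs.~\cite{BBNS,BN} and write $\hat a_i$ for their effective coefficients. The kaon modes
involve $\hat a_3+\hat a_4^c+\hat a_5-(\hat a_7+\hat a_9+\hat a_{10})/2$ with $V_K=V_{cb}V_{cs}^*$. The pion modes involve
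$\hat a_3+\hat a_5-(\hat a_7+\hat a_9)/2$ with $V_\pi=-V_{tb}V_{td}^*$. We drop the CKM suppressed term in the kaon modes and the
penguin contractions of order $\alpha$. Projecting on the Gegenbauer polynomials at $\mu=m_b$, we have
\begin{equation}
t_n^h=\delta_{n0}L_h+\eta_n\frac{\alpha_s(m_b)}{9\pi}\Big[D_hv_n-D_5(v_n+12\delta_{n0})+\delta_{hK}P_n\Big]
+\frac{\alpha_s(\mu_h)}{9\pi}H_h\,(D_h-D_5)_{\mu_h},
\end{equation}
where $v_0=-37/2-3\pi i$, $v_2=-21/20$, and
\begin{align}
L_\pi&=C_3+C_5+\tfrac13(C_4+C_6)-\tfrac12\big[C_7+C_9+\tfrac13(C_8+C_{10})\big],\nonumber\\
L_K&=L_\pi+C_4+\tfrac13C_3-\tfrac12\big(C_{10}+\tfrac13C_9\big),\nonumber\\
D_\pi&=C_4-\tfrac12C_{10},\qquad D_K=D_\pi+C_3-\tfrac12C_9,\qquad D_5=C_6-\tfrac12C_8,\nonumber\\
P_n&=C_1\big[\tfrac23\delta_{n0}-G_n(s_c)\big]+C_3\big[\tfrac43\delta_{n0}-G_n(0)-G_n(1)\big]\nonumber\\
&\quad-(C_4+C_6)\big[3G_n(0)+G_n(s_c)+G_n(1)\big]-6C_{8g},\nonumber\\
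G_n(y)&=-24\int_0^1\!dx\,x\bar x\,C_n^{3/2}(2x-1)\int_0^1\!du\,u\bar u\ln(y-u\bar u\bar x-i0),\nonumber\\
H_h&=\frac{12\pi^2f_Bf_h\,(1+a_1^h+a_2^h)}{m_B\lambda_BF_+^{Bh}(0)} ,
\end{align}
with $\bar x=1-x$. The closed forms of $G_n$ in Ref.~\cite{BBNS} give, for $s_c=m_c^2/m_b^2=0.096$,
\begin{align}
G_0(0)&=\tfrac53+\tfrac{2\pi}3i,& G_0(s_c)&=2.316+1.041i,& G_0(1)&=0.071,\nonumber\\
G_2(0)&=\tfrac15,& G_2(s_c)&=-0.565-0.145i,& G_2(1)&=0.001 .
\end{align}
We take $m_b=4.2$ GeV and $\mu_h=m_b/2$, with $\alpha_s=0.22$ and $0.29$ at these scales. The moments refer to
$\mu_h\simeq2$ GeV, so that $\eta_0=1$ and $\eta_2=(0.22/0.29)^{2/3}=0.83$. With $\alpha=1/129$, the Wilson coefficients
are~\cite{BBNS}
\begin{center}
\begin{tabular}{ccccccccccc}\hline\hline
$\mu$&$C_1$&$C_3$&$C_4$&$C_5$&$C_6$&$C_7/\alpha$&$C_8/\alpha$&$C_9/\alpha$&$C_{10}/\alpha$&$C_{8g}$\\\hline
$m_b$&$1.081$&$0.014$&$-0.036$&$0.009$&$-0.042$&$-0.011$&$0.060$&$-1.254$&$0.223$&$-0.151$\\
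$m_b/2$&&$0.021$&$-0.051$&&$-0.065$&&$0.096$&$-1.325$&$0.331$&\\\hline\hline
\end{tabular}
\end{center}
For the spectator term we use $f_B=0.19$ GeV, $f_{K(\pi)}=0.156\,(0.130)$ GeV, $\lambda_B=0.4$ GeV,
$F_+^{Bh}(0)=0.33\,(0.26)$ and $1+a_1^h+a_2^h=1.1$. Then $H_K=5.5$, $H_\pi=5.9$, $P_0=-0.31-0.58i$ and $P_2=1.52+0.15i$, and
\begin{equation}
t_0^K=-0.0287-0.0063i,\quad t_2^K=0.0119+0.0009i,\quad t_0^\pi=0.0055-0.0004i,\quad t_2^\pi=0.00075 .
\end{equation}

\section{CORRELATION FUNCTIONS}\label{app-cor}

As a distribution in the momentum fraction $u$, the Borel transformed OPE of Refs.~\cite{BB96,BBKT} is
\begin{equation}
\frac{M^2}{4\pi^2}\,6u\bar u\Big[1+\frac{\alpha_s}{3\pi}\Big(5-\frac{\pi^2}3+\ln^2\frac{\bar u}u\Big)\Big]
-\frac{3m_s^2}{2\pi^2}+\frac{E_0}{2M^2}\big[\delta(u)+\delta(\bar u)\big].
\end{equation}
We have included the $m_s^2$ term, which follows from expanding the free massive loop
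$M^2\,6u\bar u\,e^{-m_s^2/(u\bar uM^2)}/(4\pi^2)$. Equation~(\ref{eq-ope}) is the projection on $C_n^{3/2}(2u-1)/N_n$. It uses
$N_2=18/7$, $C_2^{3/2}(\pm1)=6$, $\int du\,C_2^{3/2}=1$ and $\int du\,6u\bar u\,C_2^{3/2}\ln^2(\bar u/u)=3$.

We next derive Eq.~(\ref{eq-bound}) for massless quarks. The vertex of $O_2/6$ is $\sla z\,\Phi(x_1,x_2)$, with
$\Phi(x,y)=x^2-3xy+y^2$. Differentiation gives
\begin{equation}
{\cal D}[\sla z\,\Phi]=\sla l_1\,a(x_1,x_2)+\sla l_2\,a(x_2,x_1)+\sla z\,\big[l_1^2\,b(x_1,x_2)+l_2^2\,b(x_2,x_1)\big],
\label{eq-D}
\end{equation}
where $a(x,y)=x^2-8xy+6y^2$ and $b(x,y)=5x-10y$. This vanishes between on-shell spinors, so the lowest contribution comes from
$s(k_1)\bar s(k_2)g(k_3,\epsilon)$. From now on $x_i=z\cdot k_i$ and $\xi=x_1-x_2$. Omitting the factor $gT^a$, the matrix element
of $O_2/6$ is
\begin{equation}
\bar u\Big[\frac{\sla\epsilon(\sla k_1+\sla k_3)\sla z}{(k_1+k_3)^2}\Phi(x_1+x_3,x_2)
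-\frac{\sla z(\sla k_2+\sla k_3)\sla\epsilon}{(k_2+k_3)^2}\Phi(x_1,x_2+x_3)-5\xi\,(\epsilon\cdot z)\sla z\Big]v .
\end{equation}
When ${\cal D}$ is applied, Eq.~(\ref{eq-D}) cancels both propagators and leaves
\begin{equation}
{\cal K}=30\,\xi\,f(z,j)+15\,(z\cdot j)\,f(z,k_1-k_2)+5\,(2x_3-x_1-x_2)\,{\cal E}.
\label{eq-K}
\end{equation}
Here $j^\mu=\bar u\gamma^\mu v$, $f(y,y')=(k_3\cdot y)(\epsilon\cdot y')-(\epsilon\cdot y)(k_3\cdot y')$, and
${\cal E}=\frac12\bar u(\sla\epsilon\sla k_3\sla z-\sla z\sla k_3\sla\epsilon)v$. The last structure is the dual field strength
contracted with $z$ and the axial current.

For the perturbative term we choose $\epsilon\cdot z=0$, $z\cdot p=1$ and $p_\perp=0$, and set
$\omega_i=\epsilon\cdot k_i/x_i$. In two of the four helicity configurations, $\epsilon\cdot j=(z\cdot j)\,\omega_2$ and
${\cal E}=-x_3\,\epsilon\cdot j$. The other two follow from $1\leftrightarrow2$ and contribute equally. Thus
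\begin{equation}
{\cal K}=5x_3\,(z\cdot j)\,(X\omega_1+Y\omega_2),\qquad X=3x_1,\qquad Y=7x_1-8x_2-2x_3,\qquad|z\cdot j|^2=4x_1x_2 .
\end{equation}
The phase space is $dx_1dx_2\,d^2k_{1\perp}d^2k_{2\perp}/[(16\pi^3)^2x_1x_2x_3]$, and the Borel weight
$\exp(-\sum_ik_{i\perp}^2/x_iM^2)$ is Gaussian. Its integral is $\pi^2M^4x_1x_2x_3$, and its covariances are
$\langle\omega_i\omega_j^*\rangle=\frac12M^2(\delta_{ij}/x_i+1/x_3)$. With the color factor $N_cC_F=4$, we find
\begin{equation}
\frac{25\alpha_sM^6}{2\pi^3}\int dx_1dx_2\,\big[x_2x_3^2X^2+x_1x_3^2Y^2+x_1x_2x_3(X+Y)^2\big]
=\frac{25\alpha_sM^6}{2\pi^3}\,\frac{36+348+336}{7!}=\frac{25\alpha_sM^6}{14\pi^3}.
\end{equation}

For the gluon condensate we set $x_3=0$ in the coefficients of Eq.~(\ref{eq-K}). The vacuum average of $G_{z\mu}G_{z\nu}$ is
$-z_\mu z_\nu\langle G^2\rangle/12$. It has the opposite sign for two dual tensors and vanishes for the mixed product. Only the
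$z$ components of the currents survive, with the coefficients $45\xi$ for $G$ and $5$ for $\tilde G$. The color trace supplies
$1/(2N_c)$ relative to the free loop $\int du\,6u\bar u/(4\pi^2)$. The spectral density is therefore
\begin{equation}
-\frac1{72}\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle\int_0^1du\,6u\bar u\,\big[45^2(2u-1)^2-5^2\big]
=-\frac{95}{18}\Big\langle\frac{\alpha_s}\pi G^2\Big\rangle ,
\end{equation}
and its Borel transform is the second term of Eq.~(\ref{eq-bound}).

\end{document}
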